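# Kolmogorov cascades down to the intervortex scale in 2D Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 2D Gross-Pitaevskii equation, without forcing or damping, has solutions that carry a Kolmogorov cascade across arbitrarily many decades. Their tracer velocity structure functions have exponents arbitrarily close to $p/3$ up to any prescribed order $p$. The energy flux is constant across scales, and the signed third moment obeys the 3/2 law. The cascade can be direct or inverse, and no vortex annihilates. At superfluid Reynolds number $\mathrm{Re}$, the inertial range reaches down to $\mathrm{Re}^{-3/4}$ and requires $\mathrm{Re}^{3/2}$ vortices, up to arbitrarily small changes in these exponents. Both exponents are optimal for the superfluid current in the point-vortex regime. The solutions start from specially prepared states, in which small vortex dipoles take up the energy that leaves the cascade.

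---

Kolmogorov's K41 theory [1] ties together three properties of a turbulent fluid. Velocity differences across a distance $l$ scale as $l^{1/3}$, energy passes through every inertial scale at the same rate $\varepsilon$, and the signed third moment of the differences measures that rate. Whether an atomic Bose-Einstein condensate (BEC) can support such a cascade is a basic question in quantum turbulence [2]. Here we answer it for the 2D Gross-Pitaevskii equation (GPE), and determine how far down the cascade can extend and how many vortices it needs.

Zhao, Tao and Spielman [3] measured velocity structure functions (VSFs) in a stirred BEC using impurity tracers. They found Kolmogorov scaling for separations from 10.6 to 17.8 μm, a factor of 1.7. They inferred a direct cascade from simulations with heuristic damping, and attributed it to the loss of vortices. Other velocimetry methods have followed [4], and simulations show cascades in both directions [5]. In helium the intervortex spacing is found to scale as $\mathrm{Re}^{-3/4}$ [6].

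Tanogami [7] analyzed the GPE cascade by Onsager's method, assuming the regularity of the fields. Rigorous derivations of Euler flow from the GPE concern smooth flows or vorticity of one sign [8]. To our knowledge, no GPE solution has previously been proved to have a Kolmogorov inertial range.

We start from an energy-dissipating weak solution of the Euler equation constructed by Giri and Radu [9], and represent it by quantized vortices held on prescribed paths by external forces. We then replace those forces with freely moving vortex dipoles that bounce between the vortices. The central estimate shows that a logarithmic number of dipoles per vortex is enough.

*Model and results*—We consider

$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\mu(|\psi|^2-1)\Big]\psi \tag{1}
$$

in a periodic square, with healing length $\xi=\hbar/\sqrt{2m\mu}$. We write $\beta=\hbar/m$, so the circulation quantum is $\kappa=2\pi\beta$ and the current is $J=\beta\,\mathrm{Im}(\bar\psi\nabla\psi)$. Units are chosen so that the box side and $|\varepsilon|$ equal 1. Then $\mathrm{Re}=1/\kappa$, and the quantum Kolmogorov length is $(\kappa^3/|\varepsilon|)^{1/4}=\mathrm{Re}^{-3/4}$.

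A tracer with a normalized Gaussian profile $\chi_\sigma$ of width $\sigma$ measures the density-weighted velocity [3]

$$
\tilde v_\sigma=\frac{\chi_\sigma*J}{\chi_\sigma*|\psi|^2}. \tag{2}
$$

Brackets denote an average over position, over the direction of the separation, and over $0\le t\le T$. The longitudinal, transverse and scalar VSFs $S_p^{L,T,S}(l)$ are $\langle|\delta v_L|^p\rangle$, $\langle|\delta v_T|^p\rangle$ and $\langle|\delta v|^p\rangle$. The kinetic energy resolved at scale $l$ is $E_l=\frac12\int(\chi_l*|\psi|^2)|\tilde v_l|^2$, and the mean flux is $\Pi(l)=[E_l(0)-E_l(T)]/T$.

**Theorem 1.** Fix a small $\eta>0$, an order $p_*\ge3$, and a sign $\varepsilon=\pm1$. There are constants $T,l_0,C$ with the following property. For every sufficiently large $\mathrm{Re}$, and then every sufficiently small $\xi$, Eq. (1) has a solution on $[0,T]$ with a constant number $N\le\mathrm{Re}^{3/2+\eta}$ of singly quantized vortices. For $\sigma=\mathrm{Re}^{-3/4}$ and all $\mathrm{Re}^{-3/4+\eta}\le l\le l_0$, its tracer velocity satisfies

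$$
C^{-1}l^{1/3+\eta}\le\big[S_p^{L,T,S}(l)\big]^{1/p}\le C\,l^{1/3-\eta}\qquad(1\le p\le p_*), \tag{3}
$$

$$
\big|\langle\delta v_L^3\rangle+\tfrac32\varepsilon l\big|\le\eta l,\qquad |\Pi(l)-\varepsilon|\le\eta. \tag{4}
$$

For $1\le p\le3/2$, Eq. (3) also holds for the unaveraged current $J$.

We identify the plane with $\mathbb C$ and write $a\cdot b=\mathrm{Re}(\bar ab)$. Let $G$ be periodic with $\nabla^2G=2\pi(\delta_0-1)$, and let $K=i\nabla G$. Near the origin $K$ equals $i/\bar z$ plus a smooth function. Point vortices with charges $q_j=\pm1$, $\sum q_j=0$, subject to a forcing $f$ obey

$$
\dot z_j=\beta\Big[\sum_{k\ne j}q_kK(z_j-z_k)+q_jf_j(t)\Big],\qquad \sum_jf_j=0. \tag{5}
$$

They conserve the impulse $\sum q_jz_j$ and generate the velocity

$$
v(x)=\beta\sum_kq_kK(x-z_k). \tag{6}
$$

**Theorem 2.** Let $\mathrm{Re}\ge1$. Suppose that, for some history or ensemble of $N$ vortices, the scalar VSFs of the field (6) obey Eq. (3) with $p=1$ and $p=3/2$ on $l_1\le l\le l_0$. Then

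$$
l_1\gtrsim\mathrm{Re}^{-3/4-O(\eta)},\qquad N\gtrsim\mathrm{Re}\;l_1^{-2/3+2\eta}\gtrsim l_1^{-2+O(\eta)},
$$

with prefactors that depend only on $\eta$, $C$ and $l_0$.

We use two published results.

**(A)** For each $\gamma<1/3$, the 2D incompressible Euler equation has a nonzero periodic weak solution that is $C^\gamma$ in space and time and has compact support in time [9].

**(B)** Take a collision-free solution of Eq. (5) on $[0,T]$ with $f=0$ and zero impulse. There are solutions of Eq. (1) whose vorticity concentrates on these paths as $\xi\to0$. They satisfy $|\psi|^2\to1$ in $L^2$, uniformly in $t$. For $1\le p<2$ they satisfy $J\to v$ in $L^p$ at each $t$, with norms bounded uniformly in $t$ [10].

Statement (B) combines Proposition 4 and Theorems 1–4 of Colliander and Jerrard. Their Theorem 2 applies at each time with zero excess energy, because both the GPE energy and the point-vortex energy are conserved. Zero impulse ensures that $v/\beta$ is the phase gradient of a periodic wave function.

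*Steering with dipoles*—A *strut* is a segment $a\in z_k-z_j+\mathbb Z^2$ joining two different vortices. We assign to it the forcing $ia/|a|^2$ on vortex $k$ and the opposite forcing on vortex $j$. Let $\mathcal P(z)$ be the closed convex hull of all strut forcings.

For any pair and any unit vector $e$, some strut satisfies $|a-e|<1$, that is,

$$
e\cdot a/|a|^2>1/2. \tag{7}
$$

Hence $\mathcal P$ contains a neighborhood of zero in the space $\sum f_j=0$. It depends continuously on $z$, and adding vortices enlarges it.

**Lemma 1.** Let $z(t)$ be a collision-free solution of Eq. (5) on $[0,T]$ with forcing $f+g$, where $f$ and $g$ are piecewise smooth and $g(t)\in\frac12\mathcal P(z(t))$. Then $g$ can be replaced by one unforced vortex-antivortex pair. The new solution is collision-free and has the same impulse. The size of the pair and the change in the original paths can be made arbitrarily small, uniformly in time.

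The construction resembles the shadowing of collision chains in celestial mechanics [11]. Dorsz and Glass [12] controlled vortices with one externally moved vortex, whereas our dipole is specified only by its initial condition.

*Proof.* Rescale time so that $\beta=1$, and continue the reference solution slightly beyond $T$ with $g=0$. The dipole has members $z_\pm$, center $Z$, and separation $D=z_+-z_-=ide$, with $d>0$ and $|e|=1$. We fix a large number $\Lambda$ and then take the initial size $d_0$ small. Constants may depend on the reference solution, but not on $\Lambda$ or $d_0$.

(i) *Flights.* Let $r$ be the distance from $Z$ to the nearest other vortex. For $r\ge\Lambda d/2$, expanding Eq. (5) gives

$$
\dot Z=e/d+O(1/r),\qquad \dot D=O(d/r^2).
$$

The dipole induces velocities $O(d/r^2)$ at the other vortices. On a nearly straight path of bounded length, $\int dt/r^2=O(1/\Lambda)$. A continuity argument therefore shows that the direction, speed and size stay constant to relative accuracy $O(1/\Lambda)$. During one flight the dipole displaces the other vortices by $O(d/\Lambda)$.

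(ii) *Encounters.* An encounter with vortex $k$ begins when $Z-z_k=(-\Lambda+ib)de$, which defines the impact parameter $b$. Take $q_k=1$; the other case is its mirror image. For these three vortices alone in the plane, put $w=z_--z_k$ and $W=w+D$. Then

$$
\dot w=\frac{i}{\bar W}-\frac{i}{\bar D},\qquad \dot D=\frac{i}{\bar W}-\frac{i}{\bar w}.
$$

The impulse $z_k+D$ is conserved. By energy conservation so is $|w||D|/|W|$, which we take as the unit of length. Write $2\bar wD=-\nu+is$ and $x=|W|^2$. Then $x=(\nu^2+s^2)/4$ and $|w|^2+|D|^2=x+\nu$. Differentiation gives

$$
\dot\nu=0,\qquad \dot s=\frac{2(|w|^2-|D|^2)}{x}=\frac2x\sqrt{(x+\nu)^2-4x},\qquad \frac{d\arg W}{dt}=\frac{\nu(x+\nu)}{2x^2}.
$$

For $\nu>1$ the radicand is at least $4(\nu-1)$, so $s$ increases without bound and the same dipole emerges. Over the whole orbit $W$ turns through

$$
\Theta(\nu)=\int_{-\infty}^{\infty}\frac{\nu(x+\nu)\,ds}{4x\sqrt{(x+\nu)^2-4x}}.
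$$

This function is continuous. It diverges as $\nu\downarrow1$, where the root becomes $|x-1|$, as is known from Aref's work [13]. We can therefore fix a compact interval in $\nu>1$ over which $\Theta$ varies by $6\pi$.

At entry, $\nu=1-2b+O(\Lambda^{-2})$ and $s\simeq-2\Lambda$. We end the encounter at the time when the three-vortex orbit reaches the opposite value of $s$. The dipole then has its entry size, and the target lies $\Lambda d$ behind it. In units of length $d$ and time $d^2$, all omitted terms of Eq. (5) are $O(d)$. For $b$ in the corresponding interval and small $d_0$, the full system thus gives

$$
e_{\rm out}=-\exp[iq_k\Theta(1-2q_kb)]\,e_{\rm in}+O(1/\Lambda), \tag{8}
$$

$$
q_k\Delta z_k=id(e_{\rm in}-e_{\rm out})+O(d/\Lambda). \tag{9}
$$

(iii) *Dipole size.* The energy $H=-\sum_{j<k}q_jq_kG(z_j-z_k)$ of the enlarged system obeys $\dot H=\sum f_j\cdot i\dot z_j$. In flight, $H=\ln d+H_0+\text{const}+O(1/\Lambda)$, where $H_0$ is the energy of the original vortices. Hence

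$$
\ln\frac{d}{d_0}=\int_0^t\sum_jf_j\cdot i\dot z_j\,dt'-H_0(t)+H_0(0)+O(1/\Lambda).
$$

Integration by parts shows that the main term is Lipschitz in the paths, in the uniform norm. Evaluating it on the reference paths defines a nominal size $d_*(t)\asymp d_0$. If the paths deviate by at most $\mathcal E$, then $d=d_*[1+O(\mathcal E+1/\Lambda)]$.

(iv) *Itinerary.* The vortices lying on a strut divide it into unobstructed *legs*. A *tour* runs out and back along these legs. A leg of length $L$ and direction $e$ nominally takes time $d_*L$. By Eq. (9), it adds the kick $-id_*e$ to $q_jz_j$ at its start and $+id_*e$ at its end. The kicks of a tour, divided by its duration, are exactly the forcing of its strut.

At any time, $g$ lies in the interior of the convex hull of finitely many tour forcings. At nearby times the same legs remain unobstructed and their forcings change continuously, so $g$ stays in the hull. By compactness, finitely many such families cover the time interval; at a jump of $g$ we treat the two sides separately. The legs of each family connect all the vortices, since its hull has full dimension.

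Divide time into slots of length $\sqrt{d_0}$. In each slot, express $g$ as a convex combination of tour forcings and run each tour for the corresponding fraction of the slot. Rounding to whole tours, travel between tours, and time dependence within the slot cause errors $O(d_0)$ per slot. We obtain a list of $O(1/d_0)$ legs, with nominal starting times, whose accumulated kicks equal $\int_0^tg\,dt'+O(\sqrt{d_0})$.

(v) *Errors.* Suppose a solution follows the first $n$ legs of this list. Let $\mathcal E_n$ be the largest error so far in the original vortex positions or in the starting times. By (i)–(iii), the duration and kicks of leg $n'$ differ from their nominal values by $O[d_0(\mathcal E_{n'}+1/\Lambda)]$. Summing the durations and integrating Eq. (5) gives

$$
\mathcal E_n\le C/\Lambda+Cd_0\sum_{n'<n}\mathcal E_{n'}.
$$

Gronwall's inequality yields $\mathcal E_n=O(1/\Lambda)$. For large $\Lambda$, the next leg is therefore surrounded by a narrow cone of fixed opening that stays clear of all other vortices.

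(vi) *Aiming.* Launch the dipole radially outward from a distance $\Lambda d_0$ of the first vortex on the list, at an angle $\alpha\in[0,4\pi]$. Shift that vortex by $O(d_0)$ to preserve the impulse.

Assume inductively that, on a compact interval of $\alpha$, the first $n$ legs are followed, the exit state is continuous in $\alpha$, and the exit angle sweeps at least $4\pi$. Restrict to a subinterval on which the exit direction stays in the next cone and passes from one edge to the other. By (i), every such flight crosses the entry section of the next target transversally, so $b$ is continuous in $\alpha$. At the two edges $b$ has opposite signs and magnitude of order $1/d_0$.

Hence on a further subinterval $b$ sweeps exactly the range chosen in (ii). By Eq. (8), the new exit angle again sweeps at least $4\pi$. Any $\alpha$ in the last of these nested intervals follows the whole list. Taking $\Lambda$ large and then $d_0$ small proves the lemma. ∎

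*Vortex paths*—We use Lemma 1 to prove the following approximation result.

**Proposition.** Let $u$ be a weak Euler solution with zero mean that is $C^\gamma$ in space and time, where $0<\gamma<1$. Set

$$
\lambda=\kappa^{1/(1+\gamma)},\qquad V=\lambda^\gamma=\kappa/\lambda,\qquad \mathcal L=\ln(1/\lambda).
$$

For small $\kappa$, Eq. (5) has an unforced, collision-free solution on $[0,T]$ with zero impulse and $N\lesssim\lambda^{-2}\mathcal L$. At every time, on every disk $\mathcal D$ of radius $\lambda$,

$$
\Big(\frac1{|\mathcal D|}\int_{\mathcal D}|v-u|^{3/2}\Big)^{2/3}\lesssim V\mathcal L. \tag{10}
$$

In this section and the next, implied constants depend only on $u$, $\gamma$ and $T$.

Let $u_\lambda$ be $u$ mollified at scale $\lambda$ in space and time, and let $\omega$ be its vorticity. It solves the Euler equation with a force $\nabla\cdot R$, where $R=u_\lambda\otimes u_\lambda-(u\otimes u)_\lambda$. The standard mollification and commutator estimates [14] give, for $k\ge0$,

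$$
|u_\lambda-u|\lesssim V,\qquad|\nabla^{k+1}u_\lambda|\lesssim V\lambda^{-k-1},\qquad|\nabla^kR|\lesssim V^2\lambda^{-k}.
$$

Choose an even integer $n_0\asymp1/\lambda$ with $\kappa n_0^2\ge2\sup|\omega|$. Define densities and velocities for the two signs of vortex by

$$
\rho_-=\kappa n_0^2,\quad\rho_+=\rho_-+\omega,\qquad u_-=u_\lambda,\quad u_+=u_\lambda+\frac{i\nabla\cdot R}{\rho_+}.
$$

The vorticity equation gives $\partial_t\rho_\pm+\nabla\cdot(\rho_\pm u_\pm)=0$. Since $|\nabla u_\pm|\lesssim V/\lambda$, both flows are uniformly bi-Lipschitz over time steps of length $\tau\asymp\lambda/V$.

At the start of each step, cut each density into $n_0$ horizontal strips of equal mass, and each strip into $n_0$ rectangles of mass $\kappa$. Transport these cells with $u_\pm$ during the step. They keep diameter $\asymp\lambda$ and area $\asymp\lambda^2$. Each cell will carry one vortex near its centroid $c_j(t)$.

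At the end of a step the vortices must be reassigned to new cells. An arbitrary reassignment could produce coherent currents and require too many dipoles. To control this, define for a periodic vector field $\Phi$

$$
O_r(\Phi)=\int\operatorname*{osc}_{|y-x|<r}\Phi(y)\,dx,\qquad\|\Phi\|_*=\sup|\Phi|+O_\lambda(\Phi)/\lambda.
$$

Call displacements $Y_j=O(\lambda)$ *balanced* if, for each sign of vortex separately and for every $\Phi$,

$$
\Big|\sum_jY_j\cdot\Phi(c_j)\Big|\lesssim\|\Phi\|_*. \tag{11}
$$

Each disk of radius $O(\lambda)$ meets boundedly many cells. Moving the evaluation points by $O(\lambda)$ therefore changes this sum by $O(\|\Phi\|_*)$. Composition with a bi-Lipschitz flow changes $\|\Phi\|_*$ by a bounded factor, so balance holds throughout a step if it holds at one instant. Opposite displacements of neighboring cells are balanced, and so is a uniform displacement $O(\lambda^2)$.

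**Lemma 2.** The old centroids $c_j$ of one sign can be matched bijectively to the new centroids $c'_k$ by balanced displacements $Y_j$. Each component of $\sum Y_j$ can be placed in $[0,1]$ or in $[-1,0]$, at will.

*Proof.* Let $\kappa P_{jk}$ be the mass of the overlap of an old and a new cell, and let $c_{jk}$ be its centroid. The matrix $P$ is doubly stochastic, and

$$
\sum_kP_{jk}(c_{jk}-c_j)=0,\qquad\sum_jP_{jk}(c'_k-c_{jk})=0.
$$

Consequently

$$
\sum_{j,k}P_{jk}(c'_k-c_j)\cdot\Phi(c_j)=\sum_{j,k}P_{jk}(c'_k-c_{jk})\cdot[\Phi(c_j)-\Phi(c'_k)]=O(\|\Phi\|_*).
$$

This fractional matching is thus balanced, and its total displacement is zero.

To round it, take a grid of squares of side $B\lambda$, with $B$ a large constant. Route each weight $P_{jk}$ from the square containing $c_j$ to the square containing $c'_k$, across at most two sides. This defines a real flow $F$ on the graph of adjacent squares. Its divergence is an integer, and $|F|\lesssim B$ because only cells near a side contribute.

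Any integer flow with the same divergence differs from $F$ by a combination of elementary plaquettes and two fixed straight cycles around the torus. Remove the integer parts of the coefficients, rounding the two cycle coefficients up or down as desired. The result is an integer flow $F'$ with the same divergence, for which all coefficients of $F'-F$ have modulus at most 1.

Each square contains $\gtrsim B^2$ old centroids. For large $B$ it can therefore send the numbers prescribed by $F'$ to its neighbors. We then match arbitrarily within each square.

For either matching, split each displacement into three parts: from $c_j$ to the center of its square, along the grid, and from a center to $c'_k$. Up to $O(\|\Phi\|_*)$, we may evaluate $\Phi$ for these parts at $c_j$, at the edge midpoints, and at $c'_k$, respectively. The first and last sums are then the same for both matchings.

In the difference of the middle sums, a plaquette contributes at most $O(\lambda)$ times the local oscillation of $\Phi$, and a cycle at most $\sup|\Phi|$. This proves Eq. (11). Taking $\Phi$ constant shows that the components of $\sum Y_j$ are the two cycle coefficients. ∎

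We now define the paths $z_j=c_j+y_j$. During a step,

$$
\kappa\sum_jq_j\dot c_j=\int(\omega u_\lambda+i\nabla\cdot R)=0.
$$

The choice of signs in Lemma 2 keeps $\sum q_jc_j$ bounded across steps, for suitable initial lifts to the plane. At the start of each step, a uniform offset $O(\lambda^2)$ of the positive vortices therefore makes the impulse zero.

Next, pair adjacent cells in each strip and give the two members opposite offsets of size at most $\lambda$. Choose these pair by pair, avoiding boundedly many small disks, so that all vortices start the step $\gtrsim\lambda$ apart. Within the step, interpolate $y_j$ linearly so that each vortex arrives at its starting position for the next step.

Finally, give the members of each pair further offsets $\pm\theta\min(s,1-s)$, where $s$ is the elapsed fraction of the step and $|\theta|\le\lambda$. Neighbors have relative speeds $O(\lambda/\tau)$, so they remain separated near $s=0$ and $s=1$ for every $\theta$. For the remaining times we again proceed pair by pair. The values of $\theta$ that cause an approach closer than $\zeta\lambda$ lie within $O(\zeta\lambda)$ of boundedly many curves of length $O(\lambda)$. They occupy an area $O(\zeta\lambda^2)$ and can be avoided for a small fixed $\zeta$.

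We have obtained $2n_0^2$ piecewise smooth paths with zero impulse and mutual distances $\gtrsim\lambda$. Both $y_j$ and $\tau\dot y_j$ are balanced.

*Counting dipoles*—Let $f$ be the forcing that these paths require in Eq. (5). Write $[\,\cdot\,]_j$ for the mass-weighted average over cell $j$. Then $\dot c_j=[u_\pm]_j$ and $u_\lambda(x)=\beta\sum_kq_k[K(x-\cdot)]_k$, so

$$
f_j=\frac{q_j\dot y_j}{\beta}+\frac{1+q_j}{2\beta}\Big[\frac{i\nabla\cdot R}{\rho_+}\Big]_j+\sum_{k\ne j}q_jq_kQ_{jk}. \tag{12}
$$

Here $Q_{jk}=[K]_{jk}-K(z_j-z_k)=-Q_{kj}$, and $[K]_{jk}$ is the average over both cells. The self-average vanishes because $K$ is odd.

**Lemma 3.** If $\sup|\Phi|\lesssim1$ and $O_r(\Phi)\lesssim r$ for all $r$, then $|\sum_jf_j\cdot\Phi(z_j)|\lesssim\lambda^{-2}\mathcal L$.

*Proof.* By balance, the first term of Eq. (12) contributes $O(1/\beta\tau)=O(\lambda^{-2})$.

For the second term, replace $\Phi(z_j)$ on each cell by the mollified field $\Phi_\lambda$. The contribution becomes

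$$
(\beta\kappa)^{-1}\Big[\int(i\nabla\cdot R)\cdot\Phi_\lambda+O(V^2)\Big].
$$

Since $\int|\nabla\Phi_\lambda|\lesssim1$, integration by parts bounds this by $O(V^2/\kappa^2)=O(\lambda^{-2})$.

The third term contributes $\frac12\sum q_jq_kQ_{jk}\cdot[\Phi(z_j)-\Phi(z_k)]$. Let $K_\lambda$ be $K$ with a smooth radial cutoff inside radius $\lambda$, and put $r_{jk}=\lambda+|z_j-z_k|$. Taylor expansion gives

$$
Q_{jk}=-[(y_j-y_k)\cdot\nabla]K_\lambda(z_j-z_k)+O(\lambda^2/r_{jk}^3).
$$

For neighboring cells this holds because each term is $O(1/\lambda)$, by the separation of the paths. Summing over dyadic distances $r\ge\lambda$,

$$
\sum_{j,k}\frac{|\Phi(z_j)-\Phi(z_k)|}{r_{jk}^3}\lesssim\sum_r\frac1{r^3}\,\frac{r^2}{\lambda^2}\,\frac{O_{2r}(\Phi)}{\lambda^2}\lesssim\lambda^{-4}\mathcal L. \tag{13}
$$

The Taylor remainder therefore contributes $O(\lambda^{-2}\mathcal L)$.

By symmetry, the linear part equals $-\sum_jq_jy_j\cdot\Psi(z_j)$, where $\Psi$ has components

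$$
\Psi_\alpha(x)=\sum_kq_k\,\partial_\alpha K_\lambda(x-z_k)\cdot[\Phi(x)-\Phi(z_k)].
$$

We have $\sum_k|\nabla K_\lambda(x-z_k)|\lesssim\lambda^{-2}\mathcal L$. This bounds both $\sup|\Psi|$ and the part of $O_\lambda(\Psi)/\lambda$ due to the variation of $\Phi(x)$. The part due to the variation of the kernel is at most a constant times

$$
\int\sum_k\frac{|\Phi(x)-\Phi(z_k)|}{(\lambda+|x-z_k|)^3}\,dx\lesssim\lambda^{-2}\mathcal L,
$$

as in Eq. (13). Thus $\|\Psi\|_*\lesssim\lambda^{-2}\mathcal L$, and the balance of $y_j$ completes the proof. ∎

**Lemma 4.** There is an integer $M\lesssim\lambda^{-2}\mathcal L$ with $f(t)/M\in\frac14\mathcal P(z(t))$ for all $t$.

*Proof.* We use the duality between compressive stresses and monotone maps [15]. By the separation theorem, it suffices to show that $\sum f_j\cdot i\varphi_j\lesssim\lambda^{-2}\mathcal L$ whenever the vectors $\varphi_j$ satisfy

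$$
a\cdot(\varphi_k-\varphi_j)\le|a|^2
$$

on every strut. This condition says that the map $z_j+n\mapsto z_j+n-\varphi_j$, $n\in\mathbb Z^2$, is monotone.

By Zorn's lemma, extend it to a monotone graph $\mathcal T$ that is maximal among those commuting with integer translations. Then $\mathcal T$ is maximal monotone, because any point that could be added could be added together with all its translates. Its domain contains a lattice, so $\mathcal T$ is defined everywhere and has convex values. By Minty's theorem, $\mathcal R=(1+\mathcal T)^{-1}$ is a 1-Lipschitz map on the whole plane [16].

Take a periodic selection $\varphi(x)\in x-\mathcal T(x)$ with $\varphi(z_j)=\varphi_j$. Monotonicity and Eq. (7) give $|\varphi(x)-\varphi(y)|\le2$.

Let $A_r(x)$ be the preimage under $\mathcal R$ of the closed disk of radius $r$ about $x$. It is connected, since $\mathcal R$ is proper and onto with convex fibers. Its $r$-neighborhood lies in $A_{2r}(x)$, so

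$$
r\operatorname{diam}A_r(x)\le|A_{2r}(x)|.
$$

Because $\mathcal R(y+2n)=\mathcal R(y)+n$, the right side integrates over the torus to $16\pi r^2$. The oscillation of $\varphi$ on the disk is at most $4r+\operatorname{diam}A_r(x)$. Hence $O_r(\varphi)\lesssim r$.

Since $\sum f_j=0$, we may subtract a constant from $\varphi$ and apply Lemma 3 to $\Phi=i\varphi$. ∎

To prove the Proposition, apply Lemma 1 successively $M$ times with $g=f/M$, counting earlier dipoles among the original vortices. With small enough tolerances, $g$ remains in $\frac12\mathcal P$ at each stage. The result is an unforced solution with $N=2n_0^2+2M\lesssim\lambda^{-2}\mathcal L$.

For the prescribed paths,

$$
v-u_\lambda=\beta\sum_kq_k\big\{K(x-z_k)-[K(x-\cdot)]_k\big\}.
$$

Distant cells contribute $O(\beta\lambda/|x-z_k|^2)$ each, and $O(V\mathcal L)$ in total. Boundedly many nearby cells contribute $O(V+\beta/|x-z_k|)$ each. This gives Eq. (10). Translations of $K$ are continuous in $L^{3/2}$, so sufficiently small dipoles and path errors preserve the bound. ∎

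*Structure functions*—We now prove Theorem 1. Choose $\gamma<1/3$ so close to $1/3$ that

$$
1-2\gamma<\tfrac13+\eta,\qquad\frac2{1+\gamma}<\tfrac32+\eta,\qquad\tfrac34\gamma>(\tfrac34-\eta)(1-2\gamma). \tag{14}
$$

The solution $u$ in (A) has zero mean, by momentum conservation. Its energy rises from zero and returns to zero. By selecting a time interval and rescaling $u\mapsto Au(x,At)$, we can make its mean rate of energy loss on $[0,T]$ equal to $\varepsilon=\pm1$.

Put $S_{LLL}=\langle\delta u_L^3\rangle$ and $S_{LTT}=\langle\delta u_L\delta u_T^2\rangle$. The Kármán-Howarth-Monin identity holds for continuous weak solutions, and after angular averaging it requires no isotropy [17]. In two dimensions it reads

$$
\partial_l[l(S_{LLL}+S_{LTT})]=2l\,\dot{\mathcal C},\qquad\partial_l(lS_{LLL})-2S_{LTT}=2l\,\dot{\mathcal C}_L.
$$

Here $\dot{\mathcal C}$ and $\dot{\mathcal C}_L$ are the mean rates of change of the full and longitudinal two-point correlations. Since $u$ is continuous, they tend to $-2\varepsilon$ and $-\varepsilon$ as $l\to0$. Integrating from zero gives

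$$
S_{LLL}=-\tfrac32\varepsilon l+o(l),\qquad S_{LTT}=-\tfrac12\varepsilon l+o(l). \tag{15}
$$

The bound $|\delta u|\lesssim l^\gamma$ implies $|S_{LLL}|\lesssim l^{2\gamma}S_1^L$ and $|S_{LTT}|\lesssim l^{2\gamma}S_1^T$. Since $S_p^{1/p}$ increases with $p$, all three VSFs of $u$ satisfy

$$
l^{1-2\gamma}\lesssim S_p^{1/p}\lesssim l^\gamma\qquad(p\ge1,\ l\le l_0) \tag{16}
$$

for a small $l_0$.

Now apply the Proposition. By Eq. (14), $N\le\mathrm{Re}^{3/2+\eta}$ for large $\mathrm{Re}$. The width $\sigma=\kappa^{3/4}$ exceeds $\lambda$ by a power of $\mathrm{Re}$, so Eq. (10) gives

$$
\sup|\chi_\sigma*v-u|+\|v-u\|_{L^{3/2}}\lesssim\kappa^{3\gamma/4}.
$$

By Eq. (14), this error is $o(l^{1-2\gamma})$ as $\kappa\to0$, uniformly for $l\ge\kappa^{3/4-\eta}$. Minkowski's inequality transfers Eq. (16) to $\chi_\sigma*v$ for all $p$, and to $v$ for $p\le3/2$. The signed third moment changes by $O(\kappa^{3\gamma/4}l^{2\gamma})=o(l)$.

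For $l\ge\sigma$ we also have $|\chi_l*v-u|\lesssim l^\gamma$, so the flux is $\varepsilon+O(l^\gamma)$. After reducing $l_0$, Eqs. (3) and (4) hold for the point vortices with a margin.

Finally, let $\xi\to0$ in (B). By dominated convergence, $\tilde v_\sigma\to\chi_\sigma*v$ in $L^{p_*}(dx\,dt)$ and $J\to v$ in $L^{3/2}(dx\,dt)$. The energies $E_l(0)$ and $E_l(T)$ converge uniformly for $\sigma\le l\le l_0$. This proves Theorem 1. ∎

*Optimality*—We turn to Theorem 2. A translation by $l$ changes $K$ by $O[l\ln(2/l)]$ in $L^1$. Every periodic incompressible field therefore obeys

$$
S_1^S(l)\lesssim\langle|\nabla\times v|\rangle\,l\ln(2/l). \tag{17}
$$

For $N$ vortices the mean absolute vorticity is $\kappa N$. Setting $l=l_1$ gives $N\gtrsim\mathrm{Re}\;l_1^{-2/3+2\eta}$.

Next we use the quantization of circulation, which is also known to control circulation statistics at small scales [18]. Put $r=l_1$. We may assume that $r$ is smaller than any given constant, since otherwise the remaining claims are immediate. Let $\Gamma(x)$ be the circulation around the circle of radius $r$ about $x$. It is a line integral of velocity increments, and $\Gamma/\kappa$ is an integer. Thus

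$$
\langle|\Gamma|\rangle\le\kappa^{-1/2}\langle|\Gamma|^{3/2}\rangle\le\kappa^{-1/2}(2\pi r)^{3/2}S^S_{3/2}(r)\lesssim\kappa^{-1/2}r^{2-3\eta/2}.
$$

Let $v_r$ be the average of $v$ over the enclosed disk. Its vorticity is $\Gamma/\pi r^2$. Any increment over a distance below $r$ can be split into two increments through an intermediate point at a distance between $2r$ and $3r$. Averaging over that point gives

$$
\langle|v-v_r|\rangle\lesssim\max_{r\le l\le4r}S_1^S(l)\lesssim r^{1/3-\eta}.
$$

Applying Eq. (17) to $v_r$, we find for $l_1\le l\le l_0$

$$
l^{1/3+\eta}\lesssim r^{1/3-\eta}+\kappa^{-1/2}r^{-3\eta/2}\,l\ln(2/l).
$$

Choose $l$ to be a large constant times $r^{(1-3\eta)/(1+3\eta)}$, so that the first term on the right can be absorbed on the left. What remains is $\kappa\lesssim l_1^{4/3-O(\eta)}$, which gives the other two inequalities. ∎

*Discussion and outlook*—The conservative 2D GPE supports all three K41 properties at once, over a range of scales that grows without bound. In the point-vortex regime, each additional decade costs a factor of about 100 in vortex number, and this cost is both necessary and sufficient. In our solutions the cascade ends at the mean intervortex distance $N^{-1/2}\approx\mathrm{Re}^{-3/4}$, up to the small losses in the exponents.

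Two consequences bear on the experiment of Ref. [3]. First, a direct cascade does not require vortex loss, so conservation of vortex number does not constrain the flux as enstrophy conservation does. In our solutions the energy ends up in the logarithmic binding energy of the dipoles, which widen while remaining far smaller than a tracer.

Second, time reversal leaves every absolute-value VSF unchanged while reversing the flux. Those VSFs alone therefore cannot determine the direction of a cascade. The signed moment in Eq. (4) can, and it is obtained from the same tracer displacements. Corrections to it should be expected at the experimental Mach number.

Theorem 1 is an existence result. The dipoles are aimed with great precision, the time interval is finite, and the required healing length is extremely small and not estimated here. We have not shown that random stirring produces such states. Our exponents are close to the K41 values at every prescribed order, so the construction also does not explain the intermittency reported in Ref. [3]. A proof of Kolmogorov scaling for typical initial states, or at finite Mach number, remains open.
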